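\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\av}[1]{\langle #1 \rangle}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\dive}{div}

\title{Splitting and torus rigidity for metric measure spaces\\ of nonnegative Ricci curvature}
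\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We extend Bochner's theorem on the first Betti number to $\CD(0,N)$ spaces,
assuming neither a smooth structure nor the linearity of the heat flow.
A compact non-branching $\CD(0,N)$ space with $b_1>0$ fibers over the circle,
and its free abelian coverings admit homeomorphic, measure-preserving splittings.
If $b_1=N$, then the space is homeomorphic to a torus.
It is then isomorphic to a flat normed torus unless its stable norm has a ridge
in a rational hyperplane, and in particular whenever it is infinitesimally smooth.
For nonsymmetric distances we show by an example that this exception occurs.
\end{abstract}

\section{Introduction}

Nonnegative Ricci curvature leaves little room for the first homology of a compact manifold.
Bochner's theorem (\cite{Bo}) bounds the first Betti number $b_1$ by the dimension,
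with equality only for flat tori,
and the splitting theorem of Cheeger and Gromoll (\cite{CG}) accounts for this
by splitting the covering spaces.
The \emph{curvature-dimension condition} $\CD(0,N)$ of Lott, Sturm and Villani (\cite{LV}, \cite{St})
makes sense of the hypothesis for metric measure spaces.
In the subclass $\RCD(0,N)$, where the heat flow is required to be linear,
the splitting theorem is due to Gigli (\cite{Gi}),
and the structure of coverings and the rigidity of tori were obtained in \cite{MW}, \cite{GR} and \cite{MMP}.
These results rest on a linear second order calculus.
The class $\CD(0,N)$ is much larger, for it contains all normed spaces
and all complete Finsler manifolds of nonnegative weighted Ricci curvature (\cite{Oint}).
There is recent progress on its local structure (for instance \cite{Li}),
and there are rigidity theorems which describe the measure along a family of geodesics (\cite{CM})
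or assume a convexity of the distance (\cite{FT}).
We know of no earlier theorem that recovers the distance of a compact $\CD(0,N)$ space
from its topology without linearity, smoothness or such a convexity.

The purpose of this article is to prove one.
Our starting point is the work of Ohta \cite{Osplit}.
He showed that a Finsler manifold of nonnegative weighted Ricci curvature containing a straight line
splits diffeomorphically and in measure, and he estimated $b_1$ for Berwald spaces.
He left open whether such a splitting holds for general $\CD(0,N)$ spaces (\cite[Remark~4.5]{Osplit}).
Under the weaker measure contraction property it fails (\cite{KR}).

We consider $\CD(0,N)$ spaces $X$ on which $\Z^k$ acts cocompactly,
such as the free abelian coverings of compact non-branching $\CD(0,N)$ spaces.
Our first main result (Theorem~\ref{th:split}) answers Ohta's question affirmatively
for such $X$ when it is non-branching:
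every direction in $\R^k$ generates a measure-preserving flow by straight lines,
which splits $X$ homeomorphically and in measure.
It follows that a compact non-branching $\CD(0,N)$ space fibers over the circle
in every nonzero integral cohomology class,
and that $b_1$ is at most its topological dimension (Corollary~\ref{cr:Betti}).

The second and principal result concerns the maximal rank $k=N$, and here branching is allowed.
We prove that all balls of radius $r$ in $X$ have the same measure $Vr^N$ (Theorem~\ref{th:vol}).
We then prove that \emph{$X$ is isomorphic to a normed space with the Lebesgue measure},
provided that its stable norm is differentiable almost everywhere on each rational hyperplane
(Theorem~\ref{th:flat}).
This proviso is automatic for infinitesimally smooth spaces,
which include $\RCD$ spaces and reversible Finsler manifolds (Proposition~\ref{pr:smooth}).
Hence a compact non-branching $\CD(0,N)$ space with $b_1=N$ is always homeomorphic to a torus,
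and it is a flat normed torus if it is infinitesimally smooth (Corollary~\ref{cr:torus}).
As in \cite{Osplit}, we allow the distance to be nonsymmetric.
In that generality the proviso cannot be removed (Proposition~\ref{pr:ex});
for symmetric distances we have not been able to decide whether it can.

The proof of rigidity uses no differential calculus on $X$.
We expand the measure of large balls to three terms.
The Brunn--Minkowski inequality bounds it from below, as in \cite{BK}.
A family of equivariant Lipschitz functions bounds it from above
by the number of lattice points in convex bodies of $\R^N$.
The second terms give the volume rigidity.
In the third terms, the sharp stability of the Wulff inequality (\cite{FMP})
forces the family to be linear.
The use of such families to study periodic metrics is due to Burago and Ivanov (\cite{BI1}, \cite{BI2}).

Section~\ref{sc:prel} fixes the setting,
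and Section~\ref{sc:cal} studies the functions that replace Busemann functions.
The splitting is proved in Section~\ref{sc:split}, and the rigidity in Section~\ref{sc:max}.

\section{Geometry of periodic spaces}\label{sc:prel}

\subsection{Curvature-dimension condition}

By a \emph{space} we mean a triple $(X,d,m)$ of the following kind.
The function $d:X \times X \lra [0,\infty)$ vanishes exactly on the diagonal,
obeys the triangle inequality, and satisfies $d(y,x) \le \Lambda d(x,y)$ for a constant $\Lambda$.
The balls $B(x,r):=\{y \mid d(x,y) \le r\}$ are compact,
and $m$ is a Radon measure of full support.
Any two points are joined by a \emph{geodesic},
namely a curve with $d(\gamma(s),\gamma(t))=t-s$ for $s<t$.
Geodesics defined on $[0,\infty)$ and on $\R$ are called \emph{rays} and \emph{straight lines}.
The space is \emph{non-branching} if two geodesics with the same domain coincide
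as soon as they agree on a nondegenerate interval.

\begin{definition}[Curvature-dimension condition]
Let $N \in (1,\infty)$.
A space satisfies $\CD(0,N)$ if any two compactly supported probability measures $\rho_0 m$, $\rho_1 m$
are joined by an $L^2$-Wasserstein geodesic, with absolutely continuous parts $\rho_t m$, such that
\begin{equation}\label{eq:CD}
\int \rho_t^{\theta} \,dm \ge (1-t)\int \rho_0^{\theta} \,dm +t\int \rho_1^{\theta} \,dm
\quad \text{for}\ t \in [0,1],\ \theta \in \Big[1-\frac1N,1\Big).
\end{equation}
\end{definition}

Denote by $Z_t(A_0,A_1)$ the set of points dividing some geodesic from $A_0$ to $A_1$ in the ratio $t:(1-t)$.
By Jensen's inequality, \eqref{eq:CD} implies the \emph{Brunn--Minkowski inequality}
\begin{equation}\label{eq:BM}
m\big( Z_t(A_0,A_1) \big)^{1/N} \ge (1-t)m(A_0)^{1/N} +t\,m(A_1)^{1/N}
\end{equation}
for nonempty compact sets (\cite[Proposition~2.1]{St}).
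The symmetry of $d$ plays no role here, and null sets are handled by passing to their neighborhoods.
Theorems~\ref{th:split}, \ref{th:vol} and \ref{th:flat} use the curvature bound only through \eqref{eq:BM}.

\subsection{Stable norm}

\begin{definition}[Periodic spaces]
A space is \emph{$\Z^k$-periodic}, $k \ge 1$, if $\Z^k$ acts on it freely,
properly discontinuously and cocompactly by measure-preserving isometries.
\end{definition}

We write the action as $x+z$, and call $\Z^k$-invariant functions \emph{periodic}.
Fix a point $o$ and a bounded Borel fundamental domain $D$, and rescale $m$ so that $m(D)=1$.
A partition of unity gives a continuous map $P:X \lra \R^k$ with $P(x+z)=P(x)+z$.
The \emph{stable norm}
\[ \|z\|:=\lim_{j \to \infty} \frac{d(x,x+jz)}{j} \le d(x,x+z) \]
is independent of $x$ and extends to a possibly nonsymmetric norm on $\R^k$, and
\begin{equation}\label{eq:stable}
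\frac{\|P(y)-P(x)\|}{d(x,y)} \to 1 \qquad \text{uniformly as}\ d(x,y) \to \infty.
\end{equation}
These are standard consequences of subadditivity (cf.\ \cite[\S 8.5]{BBI}).
Let $\BB$ and $\Sp$ be the closed unit ball and the unit sphere of the stable norm, and put
\[ \Sp^*:=\Big\{ c \in \R^k \,\Big|\, \max_{\xi \in \BB} c \cdot \xi=1 \Big\}, \qquad V:=\bL^k(\BB), \]
where $\bL^k$ is the Lebesgue measure.
Counting translates of $D$, we obtain from \eqref{eq:stable}
\begin{equation}\label{eq:growth}
\lim_{R \to \infty} R^{-k} m\big( B(x,R) \big) =V.
\end{equation}
Since \eqref{eq:BM} gives $m(B(x,R)) \le R^N m(B(x,1))$ for $R \ge 1$, the condition $\CD(0,N)$ forces $k \le N$.

\subsection{Coverings of compact spaces}

For a compact space $M$, let $b_1(M)$ be the rank of the group $\check{H}^1(M;\Z)$
of homotopy classes of maps $M \lra S^1$.
If $M$ is a manifold, this is the usual Betti number.

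\begin{lemma}\label{lm:lift}
Let $M$ be a compact non-branching $\CD(0,N)$ space with symmetric distance.
Any $k$ independent classes in $\check{H}^1(M;\Z)$ determine a covering $X \lra M$
such that $X$ is a $\Z^k$-periodic non-branching $\CD(0,N)$ space and $M=X/\Z^k$.
\end{lemma}

\begin{proof}
The classes give a map $M \lra \R^k/\Z^k$.
By independence and the lifting criterion, the image of $\pi_1(M)$ in $\Z^k$ has rank $k$.
Let $X$ be a component of the pull-back of the covering $\R^k \lra \R^k/\Z^k$,
with the lifted length metric and measure.
Then $X$ is locally isomorphic to $M$.
It is non-branching because branching can be detected near the branch point,
and it satisfies $\CD(0,N)$ locally.
For non-branching spaces the local condition $\CD(0,N)$ implies the global one
(\cite[Theorem~30.37]{Vi}, see also \cite{BS}).
\end{proof}

The last step fails for branching spaces in general (\cite{Ra2}).
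For this reason our theorems are stated for $X$, and their corollaries for $M$.

\section{Analysis of calibrations}\label{sc:cal}

From now on, $(X,d,m)$ is a $\Z^k$-periodic $\CD(0,N)$ space.
Since the strong maximum principle is not available,
we work with equivariant functions instead of the Busemann functions of a given line.

\begin{definition}[Calibrations]
A \emph{calibration of class} $c \in \Sp^*$ is a function $u:X \lra \R$ such that
\[ u(y)-u(x) \le d(x,y), \qquad u(x+z)=u(x)+c \cdot z \]
for all $x,y \in X$ and $z \in \Z^k$.
A \emph{$u$-geodesic} is a geodesic along which $u$ increases at unit rate;
$u$-rays and $u$-lines are defined likewise.
A family $(u_c)_{c \in \Sp^*}$, where $u_c$ is a calibration of class $c$, is \emph{admissible}
if it is Borel in $c$ and $\int_D u_c \,dm=0$ for all $c$.
\end{definition}

Concatenations and locally uniform limits of $u$-geodesics are $u$-geodesics.
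By the Arzel\`a--Ascoli theorem, the calibrations with $\int_D u \,dm=0$
form a compact set under locally uniform convergence.
The next lemma is familiar from weak KAM theory (\cite{Fa}), and we include its short proof.

\begin{lemma}\label{lm:cal}
\begin{enumerate}[{\rm (i)}]
\item Admissible families exist.
\item For each $c \in \Sp^*$ there is a calibration $u$ of class $c$ such that a $u$-ray starts at every point.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $v_c(x):=\inf_z \{c \cdot z+d(o+z,x)\}$.
This is finite because $d(o+z,x)+d(x,o) \ge \|-z\| \ge -c \cdot z$.
It is a calibration of class $c$ and is upper semicontinuous in $c$.
Subtract its mean over $D$.

(ii) For a calibration $v$ of class $c$, set $T_t v(x):=\max_{B(x,t)}v -t$.
As $X$ is geodesic, $T_t v$ is a calibration of class $c$, $T_t v \le v$ and $T_{s+t}=T_s T_t$.
Suppose that $T_t v \le v-\delta$ on $X$ for some $\delta>0$.
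Cutting a geodesic from $x$ to $x+z$ into pieces of length $t$, we get
$c \cdot z \le (1-\delta/t)d(x,x+z)+t$.
Then $c \cdot z \le (1-\delta/t)\|z\|$ for all $z$, which contradicts $c \in \Sp^*$.
Hence the periodic function $v-T_t v \ge 0$ vanishes somewhere, and is bounded uniformly in $t$.
As $t \to \infty$, $T_t v$ thus decreases uniformly to a calibration $u$ with $T_1 u=u$.
This equation says that a $u$-geodesic of length $1$ starts at every point,
and we concatenate such geodesics.
\end{proof}

The following takes the place of the subharmonicity of Busemann functions (\cite[Proposition~3.2]{Osplit}).
The approximation of the target by finite sets is borrowed from \cite{CH}.

\begin{proposition}\label{pr:expand}
Let $u$ be as in Lemma~$\ref{lm:cal}${\rm (ii)}, $A \subset X$ be compact and $t>0$.
Then the compact set $R_t(A):=\{\gamma(t) \mid \gamma\ \text{is a $u$-ray with}\ \gamma(0) \in A\}$
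satisfies $m(R_t(A)) \ge m(A)$.
\end{proposition}

\begin{proof}
For large $T$, let $\Sigma$ be the bounded set of points where the $u$-rays from $A$ meet $\{u=T\}$.
Choose $y_1,\ldots,y_l \in \Sigma$ such that $\min_i d(y,y_i) \le 1/T$ for all $y \in \Sigma$.
For $p \in X$, let $\iota(p)$ be the least index minimizing $d(p,y_i)$.
If $p$ lies on a geodesic from $a$ to $y_i$, then
\[ d(p,y_j)-d(p,y_i) \ge d(a,y_j)-d(a,y_i) \qquad \text{for all}\ j. \]
So $\iota$ is constant on any geodesic from $a$ to $y_{\iota(a)}$,
and the sets $Z_{t/T}(A \cap \iota^{-1}(i),\{y_i\})$ are pairwise disjoint.
Let $Q_T$ be the closure of their union.
Applying \eqref{eq:BM} to compact subsets of $A \cap \iota^{-1}(i)$,
we obtain $m(Q_T) \ge (1-t/T)^N m(A)$.

For $a \in A$ we have $0 \le d(a,y_{\iota(a)})-(T-u(a)) \le 1/T$.
Therefore, as $T \to \infty$, geodesics from $a$ to $y_{\iota(a)}$ subconverge to $u$-rays,
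and their $(t/T)$-dividing points subconverge to points of $R_t(A)$.
Every neighborhood of $R_t(A)$ thus contains $Q_T$ for large $T$, and the claim follows.
\end{proof}

\section{A homeomorphic splitting}\label{sc:split}

In this section we also assume that $X$ is non-branching.
The finiteness of the measure of $X/\Z^k$ turns Proposition~\ref{pr:expand} into an equality.

\begin{proposition}\label{pr:flow}
For each $c \in \Sp^*$ there is a continuous, measure-preserving flow $\varphi^c$ on $X$
commuting with $\Z^k$ and having the following property.
For every calibration $u$ of class $c$, the $u$-geodesics are exactly the pieces of orbits of $\varphi^c$.
Moreover, $\varphi^c_t(x)$ is jointly continuous in $(c,t,x)$.
\end{proposition}

\begin{proof}
First take $u$ as in Lemma~\ref{lm:cal}(ii), and fix $t>0$.
The set $X_t:=R_t(X)$ is closed and $\Z^k$-invariant.
If two $u$-rays satisfy $\gamma(t)=\sigma(t)$, then following $\sigma$ until time $t$
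and $\gamma$ afterwards gives a ray which agrees with $\gamma$ on $[t,\infty)$.
Hence $\sigma(0)=\gamma(0)$, and $\psi_t(\gamma(t)):=\gamma(0)$ defines an equivariant map $\psi_t:X_t \lra X$.
It is continuous by the Arzel\`a--Ascoli theorem.
Proposition~\ref{pr:expand} says that $m(\psi_t^{-1}(A)) \ge m(A)$,
for compact and hence for Borel sets $A$.
Since $\psi_t^{-1}(D)$ is a fundamental domain in $X_t$, we have
\[ 1 \le m\big( \psi_t^{-1}(D) \big) =m(X_t \cap D) \le 1. \]
Thus the closed set $X_t$ has full measure, so $X_t=X$, and $\psi_t$ preserves $m$.

Consequently every point lies on a $u$-line.
Let $\gamma$ be a $u$-line and $\sigma$ be a $u$-geodesic with $\sigma(0)=\gamma(0)$.
Concatenating the past of $\gamma$ with the future of $\sigma$, and vice versa,
we see from the non-branching property that $\sigma$ is a piece of $\gamma$.
So the $u$-lines are the orbits of a flow $\varphi^c$, and $\varphi^c_{-t}=\psi_t$ preserves $m$.

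Let $u'$ be another calibration of class $c$.
The periodic function $u-u'$ is nondecreasing along the orbits,
while the flow preserves its integral over $X/\Z^k$.
It is therefore constant along the orbits.
Thus the orbits are $u'$-lines, and the preceding paragraph applies to $u'$.

Finally, let $(c_j,x_j) \to (c,x)$.
Calibrations of class $c_j$ with mean zero subconverge to a calibration of class $c$,
and the orbits of $\varphi^{c_j}$ through $x_j$ subconverge to a line calibrated by the limit.
This line must be the orbit of $\varphi^c$ through $x$, which proves the continuity.
\end{proof}

\begin{theorem}[Homeomorphic splitting]\label{th:split}
Let $(X,d,m)$ be a $\Z^k$-periodic, non-branching $\CD(0,N)$ space.
\begin{enumerate}[{\rm (i)}]
\item
For any calibration $u$ of class $c$ and $Y:=u^{-1}(0)$, the map
$Y \times \R \ni (y,t) \longmapsto \varphi^c_t(y) \in X$ is a homeomorphism.
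It sends each $\{y\} \times \R$ to a straight line, and it identifies $m$ with a product $m' \times \bL^1$.
\item
Each $c \in \Sp^*$ takes the value $1$ at exactly one point $\omega=\omega(c)$ of $\BB$,
and $\varphi^c$ depends only on $\omega$.
\item
For each $x \in X$, the formula $E_x(t\omega(c)):=\varphi^c_t(x)$, $t \ge 0$,
defines a closed topological embedding $E_x:\R^k \lra X$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The inverse map is $x \longmapsto (\varphi^c_{-u(x)}(x),u(x))$.
As $m$ is invariant under the translations of $\R$,
it equals $m' \times \bL^1$ with $m'(U):=m(U \times [0,1])$.

(ii) Put $\omega(c):=\int_D (P \circ \varphi^c_1-P) \,dm$, which is continuous in $c$.
If $u'$ is a calibration of class $c'$, then $u'-c' \cdot P$ is periodic, and so
\[ c' \cdot \omega(c) =\int_D (u' \circ \varphi^c_1-u') \,dm. \]
The integrand is at most $1$, and it is identically $1$ for $c'=c$.
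Hence $\omega(c) \in \BB$ and $c \cdot \omega(c)=1$.
Moreover, $c' \cdot \omega(c)=1$ implies that the orbits of $\varphi^c$ are $u'$-lines,
that is, $\varphi^{c'}=\varphi^c$.

Extend $\omega$ to $\R^k \setminus \{0\}$ as a $0$-homogeneous map,
and suppose that $c \cdot \xi=1$ with $\xi \in \BB$.
For $e \in \R^k$ and small $s>0$ we have
$(c+se) \cdot (\omega(c+se)-\xi) \ge 0$ and $c \cdot (\omega(c+se)-\xi) \le 0$.
Thus $e \cdot (\omega(c+se)-\xi) \ge 0$.
Letting $s \downarrow 0$, we find $\xi=\omega(c)$ because $e$ is arbitrary.

(iii) By (ii), $\omega:\Sp^* \lra \Sp$ is a continuous surjection of compact spaces,
so that $E_x$ is well defined and continuous.
It is proper since $d(x,E_x(\xi))=\|\xi\|$.
To prove injectivity, suppose that $\varphi^c_t(x)=\varphi^{c'}_t(x)$ with $t>0$,
and let $u,u'$ be calibrations of classes $c,c'$.
The piece of the $\varphi^c$-orbit between these two points is also a $u'$-geodesic.
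Hence the two orbits share a segment, and they are the same line $\gamma$.
By \eqref{eq:stable}, $P(\gamma(s))/s$ has a limit point $\xi \in \Sp$ as $s \to \infty$.
Since $u-c \cdot P$ and $u'-c' \cdot P$ are bounded, we have $c \cdot \xi=c' \cdot \xi=1$.
Therefore $\omega(c)=\xi=\omega(c')$.
\end{proof}

We shall use the fact that a closed topological manifold homotopy equivalent to a torus
is homeomorphic to it (\cite{HW}, \cite{FQ}, and geometrization in dimension three; see \cite{Lu}).

\begin{corollary}[A Betti number estimate]\label{cr:Betti}
Let $M$ be a compact non-branching $\CD(0,N)$ space with symmetric distance.
\begin{enumerate}[{\rm (i)}]
\item Every nonzero class in $\check{H}^1(M;\Z)$ is represented by a fiber bundle projection $M \lra S^1$.
\item $b_1(M) \le \min\{N,\dim M\}$, where $\dim$ is the topological dimension.
\item If $M$ is a closed topological $n$-manifold with $b_1(M)=n$, then $M$ is homeomorphic to the $n$-torus.
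\end{enumerate}
\end{corollary}

\begin{proof}
Let $X$ be given by Lemma~\ref{lm:lift}.
For (i) take $k=1$.
By Theorem~\ref{th:split}(i), a suitable multiple of a calibration descends to a bundle projection
$M \lra \R/\Z$ in the given class.
For (ii), we have seen that $k \le N$, and $M$ contains a $k$-dimensional cube by Theorem~\ref{th:split}(iii).
In (iii), the image of $E_x$ is closed, and it is open by the invariance of domain.
So $X$ is homeomorphic to $\R^n$, and $M$ is homotopy equivalent to the $n$-torus.
\end{proof}

\begin{remark}
Theorem~\ref{th:split} splits off one line at a time.
For $1<k<N$, we do not prove that $X$ is the product of $\R^k$ and a compact space.
\end{remark}

\section{Maximal rank case}\label{sc:max}

In this section $k=N \ge 2$, and $X$ may branch.
We begin with two lemmas on the geometry of $\R^N$.

\subsection{Wulff shapes and lattice sums}

Let $\nu$ be the cone measure of $\BB$, namely the probability measure on $\Sp$ such that
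$\bL^N=NVs^{N-1} \,ds \,d\nu(\omega)$ in the polar coordinates $\xi=s\omega$.
For $\nu$-almost every $\omega$, the gradient $c(\omega)$ of the norm exists
and is the unique element of $\Sp^*$ with $c(\omega) \cdot \omega=1$.
Given a bounded Borel function $h$ on $\Sp^*$, define
\[ \av{h}:=\int_{\Sp} h\big( c(\omega) \big) \,d\nu, \quad
 G_h(\xi):=\sup_{c \in \Sp^*} \{c \cdot \xi+h(c)\}, \quad K_h(R):=\{G_h \le R\}. \]
The function $G_h$ is convex and differs from $\|\cdot\|$ by at most $\sup|h|$.
Note that
\begin{equation}\label{eq:normals}
\int_{\Sp} c(\omega) \,d\nu=0, \qquad
 \operatorname*{ess\,sup}_{\omega}\, c(\omega) \cdot \xi=\|\xi\|.
\end{equation}
The first identity is the divergence theorem, and the second follows by taking $\omega$ close to $\xi/\|\xi\|$.
We say that $h$ is \emph{essentially linear} if there is $\xi$
with $h(c(\omega))=c(\omega) \cdot \xi$ for $\nu$-almost every $\omega$.

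\begin{lemma}\label{lm:Wulff}
\begin{enumerate}[{\rm (i)}]
\item For $R>\sup|h|$ we have $\bL^N(K_h(R)) \le V(R-\av{h})^N$.
\item If $\av{h}=0$ and $\liminf_{R \to \infty} R^{2-N}\{VR^N-\bL^N(K_h(R))\}=0$,
then $h$ is essentially linear.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $K:=K_h(R)$ and $\bL^N(K)=V\bar{R}^N$, and let $h_K$ be the support function of $K$.
The anisotropic perimeter of $\BB$ with Wulff shape $K$ is $NV\av{h_K}$.
The quantitative Wulff inequality of Figalli, Maggi and Pratelli (\cite[Theorem~1.1]{FMP}),
which holds for all convex bodies with a constant $C$ depending only on $N$, therefore reads
\[ \av{h_K} \ge \bar{R}\bigg( 1+\frac{\alpha^2}{C^2} \bigg), \qquad
 \alpha:=\min_{\xi} \frac{\bL^N\big( (\xi+\bar{R}\BB) \triangle K \big)}{\bL^N(K)}. \]
Since $h_K \le R-h$ on $\Sp^*$, this gives (i).

In (ii), along a sequence $R \to \infty$ we have $R-\bar{R}=o(1/R)$ and hence $\alpha=o(1/R)$.
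So there are $\xi_R$ with $\bL^N((\xi_R+\bar{R}\BB) \setminus K)=o(R^{N-1})$.
The point $\xi_R+s\omega$ is outside $K$ if $s>R-h(c)-c \cdot \xi_R$, where $c=c(\omega)$.
Using polar coordinates about $\xi_R$, we deduce
\[ \int_{\Sp} \min\big\{ 1,\big( h(c)+c \cdot \xi_R+\bar{R}-R \big)_+ \big\} \,d\nu \to 0. \]
By \eqref{eq:normals}, the set $\{c(\omega) \cdot e>0\}$ has positive measure for every $e \neq 0$.
Thus $\xi_R$ stays bounded, and a limit point $\xi$ satisfies $h(c)+c \cdot \xi \le 0$ almost everywhere.
As this function has mean zero, it vanishes almost everywhere.
\end{proof}

\begin{definition}[Rational ridges]
A norm on $\R^N$ has \emph{no rational ridge} if, for each $\kappa \in \Z^N \setminus \{0\}$,
it is differentiable at almost every point of the hyperplane $\kappa^{\perp}$
with respect to the $(N-1)$-dimensional measure.
\end{definition}

Besides differentiable norms, this covers, for example, any polyhedral norm
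in generic position relative to the lattice.
Fix a smooth nonincreasing function $\Phi$ with $\Phi=1$ on $(-\infty,1]$ and $\Phi=0$ on $[2,\infty)$, and put
\[ \cD_{\ve}(h):=\sum_{z \in \Z^N} \Phi\big( \ve G_h(z) \big) -\int_{\R^N} \Phi\big( \ve G_h(\xi) \big) \,d\xi. \]

\begin{lemma}\label{lm:lattice}
\begin{enumerate}[{\rm (i)}]
\item If $\ve \le 1$ and $\ve\sup|h| \le 1$, then $|\cD_{\ve}(h)| \le C\ve^{2-N}$,
where $C$ depends only on $\Phi$ and the norm.
\item If the norm has no rational ridge, then $\cD_{\ve}(h)=o(\ve^{2-N})$ as $\ve \to 0$ for each $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $f:=\Phi(\ve G_h)$.
For a subgradient $p$ of $G_h$ at $\xi$, the monotonicity of $\Phi$ gives
$f(\xi \pm \eta) \le \Phi(\ve G_h(\xi) \pm \ve p \cdot \eta)$.
As the subgradients are bounded,
\[ f(\xi+\eta)+f(\xi-\eta)-2f(\xi) \le C\ve^2|\eta|^2. \]
The support of $f$ has diameter $O(1/\ve)$.
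So the periodic function $Q_{\ve}(\xi):=\ve^{N-2}\sum_z f(\xi+z)$
has second differences at most $C|\eta|^2$ for $|\eta| \le 1$.
On each coordinate line its derivative is periodic, has mean zero and grows at rate at most $C$.
Hence $Q_{\ve}$ is Lipschitz uniformly in $\ve$.
Since $\ve^{N-2}\cD_{\ve}(h)$ is the difference between $Q_{\ve}(0)$ and the mean of $Q_{\ve}$, (i) follows.

(ii) By the uniform Lipschitz bound, it suffices to show that the Fourier coefficient of $Q_{\ve}$
at each fixed $\kappa \in \Z^N \setminus \{0\}$ tends to $0$.
This coefficient is
\[ I_{\ve}=\ve^{-2} \int_{\R^N} \Phi(G_{\ve}) e_{\ve} \,d\xi, \qquad
 G_{\ve}(\xi):=\ve G_h(\xi/\ve), \quad e_{\ve}(\xi):=e^{-2\pi i \kappa \cdot \xi/\ve}. \]
The convex functions $G_{\ve}$ converge uniformly to $G_0:=\|\cdot\|$.
Hence their gradients converge boundedly almost everywhere,
and their Hessians converge weakly as nonnegative matrix-valued measures.

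Let $Y$ be any smooth vector field on $\R^N$ with $\kappa \cdot Y \equiv 1$.
Then $Y(Ye_{\ve})=-4\pi^2\ve^{-2}e_{\ve}$, so that $-4\pi^2 I_{\ve}$ is the integral of $e_{\ve}$ against
\[ \dive\big( Y\dive(\Phi(G_{\ve})Y) \big) =\Phi'(G_{\ve}) \nabla^2 G_{\ve}(Y,Y) +r_{\ve}. \]
Here $r_{\ve}$ is a fixed smooth expression in $\xi$, $G_{\ve}$ and $\nabla G_{\ve}$, with uniformly bounded support.
It converges in $L^1$, and so $\int r_{\ve}e_{\ve} \,d\xi \to 0$ by the Riemann--Lebesgue lemma.
Therefore
\begin{equation}\label{eq:osc}
\limsup_{\ve \to 0} 4\pi^2|I_{\ve}| \le \int_{\R^N} |\Phi'(G_0)| \,\nabla^2 G_0(Y,Y).
\end{equation}
Now take $\chi=\chi_0(\kappa \cdot \xi/\delta)$, where $0 \le \chi_0 \le 1$ is smooth,
equals $1$ near $0$ and is supported in $[-1,1]$, and choose
\[ Y:=\chi \frac{\kappa}{|\kappa|^2} +(1-\chi)\frac{\xi}{\kappa \cdot \xi}. \]
Differentiating Euler's identity $\xi \cdot \nabla G_0=G_0$ shows $\nabla^2 G_0(\xi,\cdot)=0$.
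Thus $\nabla^2 G_0(Y,Y)=\chi^2|\kappa|^{-4}\nabla^2 G_0(\kappa,\kappa)$.
As $\delta \to 0$, the right hand side of \eqref{eq:osc} tends to an integral
over $\kappa^{\perp}$ against the measure $\nabla^2 G_0(\kappa,\kappa)$.
By Fubini's theorem on the lines parallel to $\kappa$, the density of this measure on $\kappa^{\perp}$
is proportional to the jump of $\kappa \cdot \nabla G_0$ across $\kappa^{\perp}$.
That jump vanishes almost everywhere by hypothesis.
\end{proof}

\subsection{Volume rigidity}

We return to $X$.
For a nonempty compact set $A$, put $A^s:=\bigcup_{a \in A}B(a,s)$.
Choose $x \in A$, and apply \eqref{eq:BM} to $A$ and $B(x,R)$ with $t=s/(R+\max_{a \in A}d(a,x))$.
Then $Z_t \subset A^s$, and letting $R \to \infty$ with the help of \eqref{eq:growth} gives
\begin{equation}\label{eq:isop}
m(A^s)^{1/N} \ge m(A)^{1/N}+V^{1/N}s.
\end{equation}
This is the argument of Balogh and Krist\'aly \cite{BK}.

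Fix an admissible family $(u_c)$, and write $u(x)$ for the bounded Borel function $c \longmapsto u_c(x)$.
The map $x \longmapsto u(x)$ is continuous in the supremum norm.
For a bounded Borel function $g$ on $\Sp^*$, define
\[ F_g(y):=\sup_{c \in \Sp^*}\{u_c(y)-g(c)\}. \]
Then $F_g(y)-F_g(x) \le d(x,y)$ and $F_g(y+z)=G_{u(y)-g}(z)$.
In particular, the sublevel sets of $F_g$ are compact.
Let $\sigma:=-\Phi'(t) \,dt$, which is a probability measure on $[1,2]$.
Integrating $\Phi(\ve F_g)$ over the translates of $D$, we obtain the identity on which everything rests:
\begin{equation}\label{eq:key}
\begin{split}
\int m\big( \{F_g \le t/\ve\} \big) \,d\sigma(t)
&=\int_D \int \bL^N\big( K_{u(y)-g}(t/\ve) \big) \,d\sigma(t) \,dm(y) \\
&\quad +\int_D \cD_{\ve}\big( u(y)-g \big) \,dm(y).
\end{split}
\end{equation}
Its first consequence is a version of Minkowski's inequality in $X$.

\begin{proposition}\label{pr:Mink}
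If $A:=\{F_g \le 0\}$ is nonempty, then $m(A)^{1/N} \le V^{1/N}\av{g}$.
\end{proposition}

\begin{proof}
Write $m(A)=Va^N$.
Since $A^R \subset \{F_g \le R\}$, \eqref{eq:isop} shows $m(\{F_g \le R\}) \ge V(R+a)^N$.
We estimate the right hand side of \eqref{eq:key} by Lemmas~\ref{lm:Wulff}(i) and \ref{lm:lattice}(i), and get
\[ \int \Big( \frac{t}{\ve}+a \Big)^N d\sigma
 \le \int_D \int \Big( \frac{t}{\ve}+\av{g}-\av{u(y)} \Big)^N d\sigma \,dm(y) +O(\ve^{2-N}). \]
The terms of order $\ve^{-N}$ cancel.
As $\int_D \av{u(y)} \,dm=0$, those of order $\ve^{1-N}$ give $a \le \av{g}$.
\end{proof}

\begin{theorem}[Volume rigidity]\label{th:vol}
Let $(X,d,m)$ be a $\Z^N$-periodic $\CD(0,N)$ space, normalized by $m(D)=1$.
\begin{enumerate}[{\rm (i)}]
\item $m(B(x,r))=Vr^N$ for all $x \in X$ and $r>0$.
\item For every admissible family and all $x,y \in X$, we have $\av{u(x)}=0$ and
\[ d(x,y)=\sup_{c \in \Sp^*}\{u_c(y)-u_c(x)\}. \]
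In particular, $d(x,x+z)=\|z\|$ for all $z \in \Z^N$.
\item If $X$ is non-branching, then $E_x:\R^N \lra X$ is a homeomorphism for every $x \in X$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $g=u(x)$, the set $\{F_g \le 0\}$ contains $x$.
So Proposition~\ref{pr:Mink} shows $\av{u(x)} \ge 0$.
The function $x \longmapsto \av{u(x)}$ is continuous, is periodic by \eqref{eq:normals},
and has mean zero on $D$.
Hence it vanishes identically.

Next we use \eqref{eq:isop} for $A=\{x\}$, the inequality $F_{u(x)} \le d(x,\cdot)$,
and Proposition~\ref{pr:Mink} for $g=u(x)+r$.
They yield
\[ Vr^N \le m\big( B(x,r) \big) \le m\big( \{F_{u(x)} \le r\} \big) \le Vr^N. \]
This proves (i).
It also shows that the open set $\{F_{u(x)}<r<d(x,\cdot)\}$ is null, hence empty, for every $r>0$.
Thus $F_{u(x)}=d(x,\cdot)$, which is (ii).

By (ii) and the compactness of calibrations, for any $y \in X$ there is a calibration $v$
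with $v(y)-v(x)=d(x,y)$.
A geodesic from $x$ to $y$ is then a $v$-geodesic.
If $X$ is non-branching, Proposition~\ref{pr:flow} shows that $y$ lies in the image of $E_x$,
and (iii) follows from Theorem~\ref{th:split}(iii).
\end{proof}

\subsection{Isometric rigidity}

Now that the first two terms in \eqref{eq:key} are known to match, we compare the third.

\begin{theorem}[Isometric rigidity]\label{th:flat}
Let $(X,d,m)$ be a $\Z^N$-periodic $\CD(0,N)$ space, normalized by $m(D)=1$,
whose stable norm has no rational ridge.
Then there is a $\Z^N$-equivariant, measure-preserving isometry
from $(X,d,m)$ onto $(\R^N,\|\cdot\|,\bL^N)$.
\end{theorem}

\begin{proof}
Take $g=u(o)$ in \eqref{eq:key}.
By Theorem~\ref{th:vol}, the left hand side equals $\int V(t/\ve)^N \,d\sigma$.
Setting $\Delta_y(R):=VR^N-\bL^N(K_{u(y)-u(o)}(R))$, we therefore have
\[ \int_D \int \Delta_y(t/\ve) \,d\sigma(t) \,dm(y)
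 =\int_D \cD_{\ve}\big( u(y)-u(o) \big) \,dm(y) =o(\ve^{2-N}), \]
where the last equality follows from Lemma~\ref{lm:lattice} and dominated convergence.
Since $\av{u(y)-u(o)}=0$, Lemma~\ref{lm:Wulff}(i) shows $\Delta_y(R) \ge 0$
for large $R$, uniformly in $y \in D$.
By Fatou's lemma, $\liminf_{R \to \infty} R^{2-N}\Delta_y(R)=0$ for almost every $y \in D$.
For these $y$, the function $u(y)-u(o)$ is essentially linear by Lemma~\ref{lm:Wulff}(ii).
The set of all $y \in X$ with this property is closed and $\Z^N$-invariant, so it is all of $X$.

We have obtained a map $\Theta:X \lra \R^N$ such that, for each $y$,
\[ u_{c(\omega)}(y)-u_{c(\omega)}(o)=c(\omega) \cdot \Theta(y) \qquad \text{for $\nu$-almost every}\ \omega. \]
By \eqref{eq:normals}, $\Theta$ is uniquely determined, is equivariant,
and satisfies $\|\Theta(y)-\Theta(x)\| \le d(x,y)$.
Add a constant to $\Theta$ so that $\int_D \Theta \,dm=0$.
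Then $(c \cdot \Theta)_{c \in \Sp^*}$ is itself an admissible family,
and Theorem~\ref{th:vol}(ii) for this family says that $d(x,y)=\|\Theta(y)-\Theta(x)\|$.

Let $\mu$ be the push-forward of $m$ by $\Theta$.
Proposition~\ref{pr:Mink} for the new family and $g(c)=c \cdot \xi+r$
gives $\mu(\xi+r\BB) \le Vr^N$ for all $\xi \in \R^N$ and $r>0$.
In other words, the convolution of $\mu$ with the uniform probability measure on $-r\BB$ is at most $\bL^N$.
Letting $r \to 0$, we get $\mu \le \bL^N$.
Both measures are periodic and give mass $1$ to $[0,1)^N$, and hence $\mu=\bL^N$.
In particular, the closed set $\Theta(X)$ is all of $\R^N$.
\end{proof}

The hypothesis on the stable norm can be verified infinitesimally.
Suppose that $d$ is symmetric, and put $\lip v(x):=\limsup_{y \to x}|v(y)-v(x)|/d(x,y)$.
We call a space \emph{infinitesimally smooth} if, for all Lipschitz functions $v$ and $w$,
we have $\lip(v-w)=0$ almost everywhere on the set where $\lip v=\lip w=\lip((v+w)/2)$.
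This is a local condition.
For a normed space it means that the dual norm is strictly convex,
that is, that the norm is differentiable away from the origin.
It holds for reversible Finsler manifolds.
It also holds for $\RCD(0,N)$ spaces, where $\lip$ agrees with the minimal weak upper gradient (\cite{Ch})
and hence obeys the parallelogram law.

We also recall the two Busemann functions of a straight line $\eta$,
\[ \bb_{\eta}(x):=\lim_{t \to \infty}\big\{ t-d\big( x,\eta(t) \big) \big\}, \qquad
 \bb_{\bar{\eta}}(x):=\lim_{t \to \infty}\big\{ t-d\big( \eta(-t),x \big) \big\}. \]
Condition (b) below is what the strong maximum principle provides on Finsler manifolds
(\cite[Proposition~4.1]{Osplit}).

\begin{proposition}\label{pr:smooth}
Let $X$ be a $\Z^N$-periodic $\CD(0,N)$ space satisfying one of the following.
\begin{enumerate}[{\rm (a)}]
\item The distance is symmetric and $X$ is infinitesimally smooth.
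\item $\bb_{\eta}+\bb_{\bar{\eta}} \equiv 0$ for every straight line $\eta$.
\end{enumerate}
Then the stable norm is differentiable away from the origin, and $X$ is isomorphic to a normed space.
\end{proposition}

\begin{proof}
Let $\omega \in \Sp$ and $c,c' \in \Sp^*$ satisfy $c \cdot \omega=c' \cdot \omega=1$,
and let $v,w$ be calibrations of classes $c,c'$.
We have to show that $c=c'$, for which it is enough that $v-w$ is constant.
By Dirichlet's theorem, there are $z_j \in \Z^N$ and $t_j \to \infty$ with $z_j-t_j\omega \to 0$.
Given $x \in X$, join $x-z_j$ to $x$ and $x$ to $x+z_j$ by geodesics.
Each has length $\|z_j\|$ by Theorem~\ref{th:vol}(ii), and both $v$ and $w$ increase along it by $\|z_j\|-o(1)$.
In the limit we obtain a line $\eta$ with $\eta(0)=x$ which is both a $v$-line and a $w$-line.

In case (a), it follows that $\lip v=\lip w=\lip((v+w)/2)=1$ everywhere,
and so $\lip(v-w)=0$ almost everywhere.
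The Poincar\'e inequality for $\CD(0,N)$ spaces (\cite{Ra1}) shows that $v-w$ is constant.
In case (b), the Lipschitz condition gives $\bb_{\eta} \le v-v(x) \le -\bb_{\bar{\eta}}$,
and the same for $w$.
So $v-w$ is again constant.
The last assertion follows from Theorem~\ref{th:flat}.
\end{proof}

\begin{corollary}[Torus rigidity]\label{cr:torus}
Let $(M,d,m)$ be a compact non-branching $\CD(0,N)$ space with symmetric distance and $b_1(M)=N$.
Then $M$ is homeomorphic to the $N$-torus.
If in addition $M$ is infinitesimally smooth, or more generally if its stable norm has no rational ridge,
then $M$ is isometric to the quotient of an $N$-dimensional normed space by a lattice,
and $m$ is a Haar measure.
\end{corollary}

\begin{proof}
The covering $X$ of Lemma~\ref{lm:lift} is homeomorphic to $\R^N$ by Theorem~\ref{th:vol}(iii).
So $M$ is a closed manifold homotopy equivalent, and hence homeomorphic, to the $N$-torus.
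The rest follows from Theorem~\ref{th:flat} and Proposition~\ref{pr:smooth}.
\end{proof}

\subsection{An example with a ridge}

The exception in Theorem~\ref{th:flat} is not an artifact of the lattice point count.

\begin{proposition}\label{pr:ex}
For every integer $N \ge 2$ there is a $\Z^N$-periodic, non-branching $\CD(0,N)$ space
with nonsymmetric distance which is not isometric to any $($possibly nonsymmetric$)$ normed space.
Its stable norm is $\|\xi\|=|\xi|+|\xi_N|$.
\end{proposition}

\begin{proof}
Write the points of $\R^N$ as $p=(p',p_N)$.
Choose a smooth, nonconstant, $1$-periodic map $\zeta:\R \lra \R^{N-1}$ with $|\zeta'| \le 1/2$, and put
\[ S^{\pm}(p):=\big( p' \mp \zeta(p_N),p_N \big), \qquad
 \delta^{\pm}(p,q):=|S^{\pm}(q)-S^{\pm}(p)| \pm (q_N-p_N). \]
Let $d:=\max\{\delta^+,\delta^-\}$ and $m:=\bL^N$.
Both $\delta^{\pm}$ obey the triangle inequality, and hence so does $d$.
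The bound on $\zeta'$ gives
\[ d(p,q)=\delta^{\pm}(p,q)=\|S^{\pm}(q)-S^{\pm}(p)\| \qquad \text{if}\ \pm(q_N-p_N) \ge 0. \]
By the equality case of the triangle inequality for $\delta^{\pm}$, the geodesics are exactly
the segments that go upward and are straight in the chart $S^+$,
and those that go downward and are straight in the chart $S^-$.
Horizontal segments belong to both types.
So the space is uniquely geodesic, non-branching and $\Z^N$-periodic, with the stated stable norm.
The difference $d(p,q)-d(q,p)$ is bounded and not identically zero,
which is impossible in a normed space by homogeneity.

To check \eqref{eq:CD}, let $\pi$ be an optimal coupling of $\rho_0 m$ and $\rho_1 m$,
and interpolate along the unique geodesics.
Decompose $\pi$ into its restrictions $\pi^i$ to countably many disjoint Borel sets.
We can arrange that one of these sets is $\{p_N=q_N\}$,
and that each of the others lies in $\{p_N \le r \le q_N\}$ or in $\{q_N \le r \le p_N\}$ for some rational $r$.
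Each $\pi^i$ is optimal between its marginals.

For a piece of the second kind, all couplings of its marginals stay in the same product set.
So it is optimal for the strictly convex cost $\|\xi\|^2$ in one of the measure-preserving charts $S^{\pm}$.
This optimal coupling is unique (\cite{GM}), and normed spaces satisfy $\CD(0,N)$ (\cite{Vi}).
Hence \eqref{eq:CD} holds for its interpolating densities $\rho^i_t$.
The horizontal piece disintegrates into Euclidean optimal couplings in the hyperplanes $\{p_N=r\}$.
For it, \eqref{eq:CD} follows by integrating McCann's displacement convexity (\cite{Mc}) in $r$.

Suppose that two geodesics with endpoints in the support of $\pi$, of lengths $a$ and $b$,
have the same $t$-dividing point for some $t \in (0,1)$.
Exchanging their ends costs at most $a^2+b^2-2t(1-t)(a-b)^2$.
By cyclical monotonicity, $a=b$ and the exchanged curves are geodesics.
So the two geodesics coincide by the non-branching property.
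Thus the interpolations of the $\pi^i$ at time $t$ are mutually singular,
and $\int \rho_t^{\theta} \,dm=\sum_i \int (\rho^i_t)^{\theta} \,dm$.
Since $\sum_i (\rho^i_s)^{\theta} \ge \rho_s^{\theta}$ for $s=0,1$, we obtain \eqref{eq:CD}.
\end{proof}

In this example, upward and downward geodesics see two different flat structures,
and the ridge along $\{\xi_N=0\}$ lets them fit together.
A symmetric distance would force the two structures to agree, so the construction has no direct symmetric analogue.
We do not know whether every $\Z^N$-periodic $\CD(0,N)$ space with symmetric distance is a normed space.
By Theorems~\ref{th:vol} and \ref{th:flat}, a counterexample would have the ball volumes of a normed space
at all points and all scales, and its stable norm would have a rational ridge.

\end{document}
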